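\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\ul}{{\rm ul}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Optimal singularities for a semilinear parabolic system:\\
a short proof by integral inequalities in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fujishima and Ishige determined the strongest singularities of initial data for which the system
$$
\partial_t u=D_1\Delta u+v^p,\qquad \partial_t v=D_2\Delta v+u^q
\qquad\mbox{in}\quad\R^N\times(0,T)
$$
has a nonnegative solution, where $D_1,D_2>0$, $0<p\le q$ and $pq>1$.
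We give a short, self-contained proof of both the existence and the nonexistence assertions of their theorem.
Both are reduced to a pair of Volterra inequalities in the time variable,
which are then tested on powers and logarithms.
\end{abstract}

\section{Introduction}
This paper deals with nonnegative solutions of the Cauchy problem
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+v^p & \quad\mbox{in}\quad\R^N\times(0,T),\\[3pt]
\partial_t v=D_2\Delta v+u^q & \quad\mbox{in}\quad\R^N\times(0,T),\\[3pt]
(u(\cdot,0),v(\cdot,0))=(\mu,\nu) & \quad\mbox{in}\quad\R^N.
\end{array}
\right.
\end{equation}
Here $N\ge1$, $0<T\le\infty$, $D_1,D_2>0$, $0<p\le q$ and $pq>1$.
The data $\mu$ and $\nu$ are nonnegative Radon measures or nonnegative measurable functions,
and a function $\mu$ is identified with the measure $\mu\,dx$.
The scaling exponents
$$
\alpha:=\frac{p+1}{pq-1},\qquad \beta:=\frac{q+1}{pq-1}
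$$
satisfy
\begin{equation}
\label{eq:ab}
\alpha\le\beta,\qquad p\beta=\alpha+1,\qquad q\alpha=\beta+1.
\end{equation}
Nontrivial global solutions exist exactly when $\beta<N/2$ (see \cite{EH,FLU}).
For local solvability, Fujishima and Ishige \cite{FI1,FI2} distinguished six cases:
$$
\begin{array}{ll}
{\rm (A)}\quad \beta<N/2; &
{\rm (D)}\quad \beta>N/2,\quad q>1+2/N;\\[3pt]
{\rm (B)}\quad \beta=N/2,\quad p<q;\qquad\qquad &
{\rm (E)}\quad \beta>N/2,\quad q=1+2/N;\\[3pt]
{\rm (C)}\quad \beta=N/2,\quad p=q; &
{\rm (F)}\quad \beta>N/2,\quad q<1+2/N.
\end{array}
$$
In each case they found the optimal singularity of the data,
extending results for the scalar equation (see \cite{BP,HI}).
The existing proofs run as follows.
\begin{itemize}
\item[(1)]
Nonexistence is derived in \cite{FI1} from estimates of initial traces.
These are obtained by iterating Gaussian lower bounds,
with further arguments for cases (B)--(E).
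\item[(2)]
Existence is derived in \cite{FI2} from five separate sufficient conditions.
Cases (B) and (C) use the convex functions $s[\log(L+s)]^\lambda$,
and cases (D) and (E) use estimates of the heat flow on annuli.
\item[(3)]
Fujishima, Ishige and Kawakami \cite{FIK} later treated existence
in uniformly local Morrey spaces and weak Zygmund type spaces,
by proving decay estimates for the heat semigroup in those spaces.
\end{itemize}
Our purpose is to prove the whole theorem from one sufficient condition and one necessary condition,
both valid for all $(p,q)$.

Let $G(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $[S(t)\mu](x):=\int G(x-y,t)\,d\mu(y)$,
and let $S(0)$ be the identity. We write
$\|\mu\|_\ul:=\sup_{x\in\R^N}\mu(B(x,1))$.

\begin{definition}
A solution of (P) in $\R^N\times(0,T)$ is a pair $(u,v)$ of nonnegative, measurable, almost everywhere finite functions such that
\begin{equation}
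\label{eq:mild}
\begin{split}
u(t)&=S(D_1t)\mu+\int_0^tS(D_1(t-s))v(s)^p\,ds,\\
v(t)&=S(D_2t)\nu+\int_0^tS(D_2(t-s))u(s)^q\,ds
\end{split}
\end{equation}
almost everywhere in $\R^N\times(0,T)$.
We call (P) \emph{locally solvable} if it has a solution for some $T>0$.
\end{definition}

The following is \cite[Theorem~1.2]{FI2}.
We put $\ell(x):=|\log(|x|/2)|$ and denote by $\chi$ the characteristic function of $B(0,1)$.

\begin{theorem}
\label{thm:main}
Let $N\ge1$, $D_1,D_2>0$, $0<p\le q$ and $pq>1$.
\begin{itemize}
\item[{\rm (i)}]
In cases {\rm (A)}, {\rm (B)} and {\rm (C)}, let $c_1,c_2>0$ and
$$
\begin{array}{lll}
\mu=c_1|x|^{-2\alpha}\chi, & \nu=c_2|x|^{-2\beta}\chi & \mbox{in case {\rm (A)}},\\[4pt]
\mu=c_1|x|^{-2\alpha}\ell^{-\frac{p}{pq-1}}\chi,\quad &
\nu=c_2|x|^{-N}\ell^{-\frac{1}{pq-1}-1}\chi\quad & \mbox{in case {\rm (B)}},\\[4pt]
\mu=c_1|x|^{-N}\ell^{-\frac N2-1}\chi, & \nu=c_2|x|^{-N}\ell^{-\frac N2-1}\chi & \mbox{in case {\rm (C)}}.
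\end{array}
$$
If $\max\{c_1,c_2\}$ is large enough, then {\rm (P)} is not locally solvable.
If $\max\{c_1,c_2\}$ is small enough, then {\rm (P)} is locally solvable,
and in case {\rm (A)} it has a solution with $T=\infty$.
\item[{\rm (ii)}]
In cases {\rm (D)} and {\rm (E)}, let $\nu$ be a Radon measure and
$\mu=|x|^{-\frac{N+2}{q}}h(|x|)\chi$,
where $h:(0,1]\to(0,\infty)$ is nondecreasing.
Then {\rm (P)} is locally solvable if and only if $\|\nu\|_\ul<\infty$ and
\begin{equation}
\label{eq:h}
\begin{array}{ll}
\displaystyle\int_0^1h(\rho)^q\,\frac{d\rho}{\rho}<\infty & \mbox{in case {\rm (D)}},\\[10pt]
\displaystyle\int_0^1\left[\int_0^\rho h(\tau)\,\frac{d\tau}{\tau}\right]^q\frac{d\rho}{\rho}<\infty\qquad & \mbox{in case {\rm (E)}}.
\end{array}
\end{equation}
\item[{\rm (iii)}]
In case {\rm (F)}, let $\mu$ and $\nu$ be Radon measures.
Then {\rm (P)} is locally solvable if and only if $\|\mu\|_\ul+\|\nu\|_\ul<\infty$.
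\end{itemize}
\end{theorem}

\begin{remark}
In case (D) the statement in \cite{FI2} also assumes that $\rho^{-\epsilon}h(\rho)$ is decreasing for some $\epsilon>0$.
We do not need this.
The solutions constructed below are finite and satisfy \eqref{eq:mild} at every point.
The results of \cite{FI1,FI2,FIK} on initial traces and on other classes of data are neither used nor reproved.
\end{remark}

The proof is built on the Hardy operators
$$
H_a[w](t):=t^{-a}\int_0^ts^aw(s)\,ds.
$$
A suitable norm turns the Duhamel terms in \eqref{eq:mild} into terms $H_a[\Psi^p]$ and $H_b[\Phi^q]$,
where $\Phi$ and $\Psi$ depend only on $t$ (Proposition~\ref{prop:upper}).
The infima of $u(t)$ and $v(t)$ over a ball of radius $\sqrt t$ obey lower bounds of the same form (Proposition~\ref{prop:lower}).
In cases (A)--(C) one explicit pair of functions of $t$ reproduces itself under these operators,
and it yields both halves of the theorem.
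In the critical cases we measure both components with exponents larger than $1$.
The logarithmic decay of the linear part is then visible in the norm itself, so no Orlicz or Zygmund space is required.

Several ingredients come from earlier work.
Time-weighted norms go back to Weissler \cite{W} and Kato \cite{K}.
Monotone iteration, and Jensen's inequality in connection with $\|S(t)\mu^r\|_\infty$,
are used as in \cite{W,RS,IKS,HI}.
Proposition~\ref{prop:upper} streamlines the inductions in uniformly local norms of \cite[Sections~4 and 5]{FI2}.
Bounding the essential infimum of the ratio between a solution and a model profile,
as we do in Section~3, is a device used by Hisa \cite[Section~3]{H}
to find the sharp coefficient for the scalar Fujita-critical equation.

Section~2 contains the two propositions.
Section~3 applies them to cases (A), (B) and (C), and Section~4 to cases (D), (E) and (F).
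Theorem~\ref{thm:main} is deduced in Section~5.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants that depend only on $N$, $p$, $q$, $D_1$ and $D_2$.
In particular, they do not depend on $T$.
We write $X\asymp Y$ if $cY\le X\le CY$.
Furthermore, $B_t:=B(0,\sqrt t)$, $\omega$ is the area of the unit sphere,
and $\|\cdot\|_\infty$ is the pointwise supremum over $\R^N$.

Fix $T\in(0,\infty]$. For a nonnegative measurable function $f$, $r>0$ and $0<t<T$, define
$$
\|f\|_{r,t}:=\sup_{t\le\sigma<T}
\left[\Big(\frac{\sigma}{t}\Big)^{\frac N2}\big\|S(\sigma-t)f^r\big\|_\infty\right]^{\frac1r}.
$$
This quantity can only decrease when $T$ decreases.
The choice $\sigma=t$ and the inequality $f^{r'}\le\|f\|_\infty^{r'-r}f^r$ show that
\begin{equation}
\label{eq:mono}
\|f\|_\infty\le\|f\|_{r',t}\le\|f\|_{r,t}\quad(r\le r'),
\qquad\mbox{and clearly}\qquad
\|f^k\|_{r,t}=\|f\|_{kr,t}^k\quad(k>0).
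\end{equation}
For fixed $\sigma$ and $x$, the number $[S(\sigma-t)f^r](x)^{1/r}$ is the $L^r$ norm of $f$ with respect to a probability measure.
Hence, for $r\ge1$, Minkowski's inequality for sums and integrals is available for $\|\cdot\|_{r,t}$.

\begin{lemma}
\label{lem:semi}
Let $r\ge1$, $D\in\{D_1,D_2\}$ and $0<s<t<T$. Then
\begin{align}
\label{eq:semi}
\|S(D(t-s))f\|_{r,t}&\le C(s/t)^{\frac{N}{2r}}\|f\|_{r,s},\\
\label{eq:split}
\|S(Dt)f\|_{r,t}&\le Ct^{-\frac N2}\|f\|_{L^1(B_t)}+Ct^{-\frac{N}{2r}}\|f\|_{L^r(\R^N\setminus B_t)},\\
\label{eq:meas}
\|S(Dt)\mu\|_{r,t}&\le Ct^{-\frac N2}\|\mu\|_\ul\qquad\mbox{if}\quad T\le1.
\end{align}
\end{lemma}

\begin{proof}
Set $d:=\min\{1,D_1,D_2\}$ and let $0\le s<t\le\sigma<T$.
The function $\tau\mapsto\|S(\tau)f^r\|_\infty$ is nonincreasing, and $\sigma-t+D(t-s)\ge d(\sigma-s)$.
By Jensen's inequality and the semigroup property,
\begin{equation}
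\label{eq:jensen}
\big\|S(\sigma-t)[S(D(t-s))f]^r\big\|_\infty\le\big\|S(d(\sigma-s))f^r\big\|_\infty.
\end{equation}
Let $s>0$. The number $\sigma':=s+d(\sigma-s)$ lies in $[s,T)$ and satisfies $\sigma'\ge d\sigma$.
So the right-hand side of \eqref{eq:jensen} is at most $(s/d\sigma)^{N/2}\|f\|_{r,s}^r$, which gives \eqref{eq:semi}.

Let $s=0$. The right-hand side of \eqref{eq:jensen} is at most $C\sigma^{-N/2}\|f\|_{L^r}^r$, so that
$\|S(Dt)f\|_{r,t}\le Ct^{-N/2r}\|f\|_{L^r}$.
Apply this with exponent $1$ to the restriction of $f$ to $B_t$, and with exponent $r$ to the rest of $f$.
Together with \eqref{eq:mono} this gives \eqref{eq:split}.

Finally, \eqref{eq:jensen} with $s=0$ and $r=1$ also holds for a measure. For $\sigma<1$ we have
$$
\sigma^{\frac N2}[S(d\sigma)\mu](x)\le C\int e^{-|x-y|^2/4}\,d\mu(y)\le C\|\mu\|_\ul,
$$
as one sees by covering $\R^N$ with unit balls centered on a lattice.
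This is \eqref{eq:meas} for $r=1$, and \eqref{eq:mono} extends it to $r>1$.
\end{proof}

We can now state the sufficient condition.

\begin{proposition}
\label{prop:upper}
Let $r_1,r_2\ge1$ satisfy $r_2\le pr_1$ and $r_1\le qr_2$, and set
$$
a:=\frac N2\min\Big\{1,\frac{p}{r_2}\Big\},\qquad b:=\frac N2\min\Big\{1,\frac{q}{r_1}\Big\}.
$$
Let $C_0$ be the constant in \eqref{eq:semi}.
Suppose that measurable functions $\Phi,\Psi:(0,T)\to[0,\infty)$ satisfy
\begin{equation}
\label{eq:upper}
\begin{split}
\Phi(t)&\ge\|S(D_1t)\mu\|_{r_1,t}+C_0H_a[\Psi^p](t),\\
\Psi(t)&\ge\|S(D_2t)\nu\|_{r_2,t}+C_0H_b[\Phi^q](t)
\end{split}
\end{equation}
for $0<t<T$. Then {\rm (P)} has a solution in $\R^N\times(0,T)$.
\end{proposition}

\begin{proof}
Put $u_0=v_0=0$, and let $(u_{n+1},v_{n+1})$ be the right-hand side of \eqref{eq:mild} evaluated at $(u_n,v_n)$.
Both sequences are nondecreasing. We claim that
$$
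\|u_n(t)\|_{r_1,t}\le\Phi(t),\qquad\|v_n(t)\|_{r_2,t}\le\Psi(t),\qquad 0<t<T.
$$
Assume this for some $n\ge0$ and set $m:=\max\{1,r_2/p\}$.
Then $1\le m\le r_1$, $pm\ge r_2$ and $N/2m=a$.
By \eqref{eq:mono} we have $\|v_n(s)^p\|_{m,s}=\|v_n(s)\|_{pm,s}^p\le\Psi(s)^p$.
Hence \eqref{eq:mono}, Minkowski's inequality and \eqref{eq:semi} yield
\begin{align*}
\|u_{n+1}(t)\|_{r_1,t}
&\le\|S(D_1t)\mu\|_{r_1,t}+\Big\|\int_0^tS(D_1(t-s))v_n(s)^p\,ds\Big\|_{m,t}\\
&\le\|S(D_1t)\mu\|_{r_1,t}+C_0\int_0^t(s/t)^a\Psi(s)^p\,ds\le\Phi(t).
\end{align*}
The bound for $v_{n+1}$ follows in the same way with $m:=\max\{1,r_1/q\}$, and the claim is proved.
In particular, $u_n(x,t)\le\Phi(t)$ and $v_n(x,t)\le\Psi(t)$.
The limits of the two sequences are therefore finite, and they satisfy \eqref{eq:mild} by monotone convergence.
\end{proof}

The necessary condition has the same form.

\begin{proposition}
\label{prop:lower}
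Let $(u,v)$ be a solution of {\rm (P)} in $\R^N\times(0,T)$ and let $z\in\R^N$. Then
$$
U(t):=\essinf_{B(z,\sqrt t)}u(\cdot,t),\qquad V(t):=\essinf_{B(z,\sqrt t)}v(\cdot,t)
$$
are measurable, and for almost all $t\in(0,T)$,
\begin{equation}
\label{eq:lower}
\begin{split}
\infty>U(t)&\ge ct^{-\frac N2}\mu(B(z,\sqrt t))+cH_{N/2}[V^p](t),\\
\infty>V(t)&\ge ct^{-\frac N2}\nu(B(z,\sqrt t))+cH_{N/2}[U^q](t).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We may take $z=0$. We have $U(t)<\lambda$ if and only if $\{x\in B_t:u(x,t)<\lambda\}$ has positive measure.
So Fubini's theorem shows that $U$ is measurable and almost everywhere finite, and the same holds for $V$.

Let $D\in\{D_1,D_2\}$, $x\in B_t$ and $0<s<t$.
Since $G(x-y,Dt)\ge ct^{-N/2}$ for $y\in B_t$, inequalities \eqref{eq:lower} follow from \eqref{eq:mild} once we know that
\begin{equation}
\label{eq:kernel}
\int_{B_s}G(x-y,D(t-s))\,dy\ge c(s/t)^{\frac N2}.
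\end{equation}
Set $\rho:=\min\{\sqrt s,\sqrt{t-s}\}$ and $x':=(\sqrt s-\rho)x/\sqrt t$.
Then $B(x',\rho)\subset B_s$, and every $y\in B(x',\rho)$ satisfies
$|x-y|\le\sqrt t-\sqrt s+2\rho\le3\sqrt{t-s}$.
The integral in \eqref{eq:kernel} is thus at least $c(\rho^2/(t-s))^{N/2}\ge c(s/t)^{N/2}$.
\end{proof}

\section{Cases (A), (B) and (C)}
In this section $\alpha\le\beta\le N/2$. Set
$$
(T_0,k,l):=\left\{
\begin{array}{ll}
(\infty,0,0) & \mbox{in case (A)},\\[3pt]
\big(1,\frac{p}{pq-1},\frac{1}{pq-1}\big)\quad & \mbox{in case (B)},\\[3pt]
\big(1,\frac N2,\frac N2\big) & \mbox{in case (C)}.
\end{array}
\right.
$$
With $L(t):=\log(4/t)$, define
$$
\varphi(t):=t^{-\alpha}L(t)^{-k},\qquad\psi(t):=t^{-\beta}L(t)^{-l},\qquad 0<t<T_0,
$$
where the logarithmic factors are simply absent in case (A).
By \eqref{eq:ab} we have $\psi^p=t^{-\alpha-1}L^{-pl}$ and $\varphi^q=t^{-\beta-1}L^{-qk}$.
The choice of $k$ and $l$ gives
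\begin{equation}
\label{eq:kl}
pl=\left\{\begin{array}{ll}k&\mbox{if }\alpha<N/2,\\ k+1&\mbox{if }\alpha=N/2,\end{array}\right.
\qquad
qk=\left\{\begin{array}{ll}l&\mbox{if }\beta<N/2,\\ l+1&\mbox{if }\beta=N/2.\end{array}\right.
\end{equation}
Since $L(|x|^2)=2\ell(x)$ in $B(0,1)$, the data in Theorem~\ref{thm:main}~(i) are, up to fixed positive factors, $c_1f$ and $c_2g$, where
$$
f(x):=|x|^2\psi(|x|^2)^p\chi(x),\qquad g(x):=|x|^2\varphi(|x|^2)^q\chi(x).
$$

\begin{theorem}
\label{thm:ABC}
In cases {\rm (A)}, {\rm (B)} and {\rm (C)} there are constants $c_*,c^*>0$,
depending only on $N$, $p$, $q$, $D_1$ and $D_2$, with the following properties.
\begin{itemize}
\item[{\rm (i)}]
If $\mu\le c_*f$ and $\nu\le c_*g$, then {\rm (P)} has a solution in $\R^N\times(0,T_0)$.
\item[{\rm (ii)}]
If $\mu\ge c_1f$ and $\nu\ge c_2g$ with $c_1,c_2\ge0$, and {\rm (P)} is locally solvable, then $c_1,c_2\le c^*$.
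\end{itemize}
\end{theorem}

We take $T=T_0$ in the definition of $\|\cdot\|_{r,t}$ and choose
$$
\kappa:=1+\frac{1}{2\beta},\qquad r_1:=\frac{\kappa N}{2\alpha},\qquad r_2:=\frac{\kappa N}{2\beta}.
$$
By \eqref{eq:ab} these exponents are admissible in Proposition~\ref{prop:upper}, and
$$
a=\min\Big\{\frac N2,\frac{\alpha+1}{\kappa}\Big\},\qquad
b=\min\Big\{\frac N2,\frac{\beta+1}{\kappa}\Big\}.
$$
Since $\kappa<1+1/\beta\le1+1/\alpha$, we have $a>\alpha$ if $\alpha<N/2$, and $a=N/2$ if $\alpha=N/2$.
The same holds for $b$ and $\beta$.

\begin{lemma}
\label{lem:profile}
For $0<t<T_0$,
\begin{gather}
\label{eq:repro}
H_a[\psi^p]\asymp H_{N/2}[\psi^p]\asymp\varphi,\qquad
H_b[\varphi^q]\asymp H_{N/2}[\varphi^q]\asymp\psi,\\
\label{eq:dataup}
\|S(D_1t)f\|_{r_1,t}\le C\varphi(t),\qquad\|S(D_2t)g\|_{r_2,t}\le C\psi(t).
\end{gather}
For $0<t<1$,
\begin{equation}
\label{eq:datalow}
t^{-\frac N2}\|f\|_{L^1(B_t)}\asymp\varphi(t),\qquad t^{-\frac N2}\|g\|_{L^1(B_t)}\asymp\psi(t).
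\end{equation}
\end{lemma}

\begin{proof}
For $0<s<t<1$ we have $1\le L(t)\le L(s)\le L(t)(1+\log(t/s))$.
Hence, for fixed $\delta>0$ and $j\ge0$, and with constants depending on $\delta$ and $j$,
\begin{equation}
\label{eq:calc}
\int_0^ts^{\delta-1}L(s)^{-j}\,ds\asymp t^\delta L(t)^{-j},\qquad
\int_t^1s^{-\delta-1}L(s)^{-j}\,ds\le Ct^{-\delta}L(t)^{-j}.
\end{equation}
When $j=0$, the first relation holds for all $t>0$.

We prove the first assertion in each of \eqref{eq:repro}--\eqref{eq:datalow}.
The second follows by exchanging $(f,\varphi,\alpha,k,p,r_1,a)$ and $(g,\psi,\beta,l,q,r_2,b)$.
If $\alpha<N/2$, then \eqref{eq:repro} follows from \eqref{eq:kl} and \eqref{eq:calc}
with $\delta=a-\alpha$ and $\delta=N/2-\alpha$.
If $\alpha=N/2$, then $k>0$, and \eqref{eq:repro} follows from $\int_0^ts^{-1}L(s)^{-k-1}\,ds=L(t)^{-k}/k$.
Next, polar coordinates with $s=|x|^2$ give
$$
\|f\|_{L^1(B_t)}=\frac\omega2\int_0^{\min\{t,1\}}s^{\frac N2}\psi(s)^p\,ds.
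$$
By \eqref{eq:repro} this proves \eqref{eq:datalow}, and also $\|f\|_{L^1(B_t)}\le Ct^{N/2}\varphi(t)$ for all $t<T_0$.
Finally, since $pl\ge k$ and $\alpha r_1=\kappa N/2>N/2$, the second relation in \eqref{eq:calc} gives
$$
\int_{\R^N\setminus B_t}f^{r_1}\,dx\le C\int_t^1s^{\frac N2-1-\alpha r_1}L(s)^{-kr_1}\,ds\le Ct^{\frac N2}\varphi(t)^{r_1}
$$
for $t<1$. The left-hand side vanishes for $t\ge1$.
Now \eqref{eq:dataup} follows from \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ABC}]
(i) Fix $\eta\in(1/p,q)$. By \eqref{eq:repro} and \eqref{eq:dataup},
the pair $(\Phi,\Psi):=(\epsilon\varphi,\epsilon^\eta\psi)$ satisfies \eqref{eq:upper} provided that
$$
C(c_*+\epsilon^{p\eta})\le\epsilon,\qquad C(c_*+\epsilon^q)\le\epsilon^\eta.
$$
This is achieved by choosing first $\epsilon>0$ and then $c_*>0$ small.
Proposition~\ref{prop:upper} gives the solution.

(ii) Take a solution in $\R^N\times(0,T)$, where we may assume $T\le1$.
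Let $U$ and $V$ be as in Proposition~\ref{prop:lower} with $z=0$. The numbers
$$
K_1:=\essinf_{0<t<T}\frac{U(t)}{\varphi(t)},\qquad K_2:=\essinf_{0<t<T}\frac{V(t)}{\psi(t)}
$$
are finite. Inserting $U\ge K_1\varphi$ and $V\ge K_2\psi$ in the right-hand sides of \eqref{eq:lower},
and using \eqref{eq:repro} and \eqref{eq:datalow}, we get
$$
K_1\ge c(c_1+K_2^p),\qquad K_2\ge c(c_2+K_1^q).
$$
Hence $K_i\ge cK_i^{pq}$ for $i=1,2$. Since $pq>1$, it follows that $K_i\le C$, and so $c_i\le CK_i\le C$.
\end{proof}

\section{Cases (D), (E) and (F)}
In this section $\beta>N/2$. Note that $q>1$, and set
$$
J(\mu):=\int_0^1t^{-\frac N2(q-1)}\mu(B_t)^q\,dt.
$$

\begin{theorem}
\label{thm:DEF}
In cases {\rm (D)}, {\rm (E)} and {\rm (F)} the following hold.
\begin{itemize}
\item[{\rm (i)}]
Suppose that $\|\nu\|_\ul<\infty$ and that a measurable function $\Phi_0:(0,1)\to[0,\infty)$ satisfies
\begin{equation}
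\label{eq:phi0}
\|S(D_1t)\mu\|_{q,t}\le\Phi_0(t)\quad(0<t<1),\qquad\int_0^1t^{\frac N2}\Phi_0(t)^q\,dt<\infty,
\end{equation}
where the norm is taken with $T=1$. Then {\rm (P)} is locally solvable.
\item[{\rm (ii)}]
If {\rm (P)} is locally solvable, then $\|\mu\|_\ul$, $\|\nu\|_\ul$ and $J(\mu)$ are finite.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use Proposition~\ref{prop:upper} with $r_1=q$ and $r_2=1$, so that $a=\frac N2\min\{1,p\}$ and $b=N/2$.
We have $Np/2-a<1$. This is clear if $p\le1$.
If $p>1$, then \eqref{eq:ab} gives $\frac N2(p-1)<\beta(p-1)=1+\alpha-\beta\le1$.

By \eqref{eq:meas} there is $M>1$ such that $\|S(D_2t)\nu\|_{1,t}\le(M-1)t^{-N/2}$ whenever $0<t<T\le1$. Set
$$
\Psi(t):=Mt^{-\frac N2},\qquad
\Phi(t):=\Phi_0(t)+C_0H_a[\Psi^p](t)=\Phi_0(t)+CM^pt^{1-\frac{Np}{2}}.
$$
The first inequality in \eqref{eq:upper} holds by construction.
The function $t^{N/2}\Phi(t)^q$ is integrable on $(0,1)$, by \eqref{eq:phi0} and because
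$$
\frac N2+q\Big(1-\frac{Np}{2}\Big)=-1+(pq-1)\Big(\beta-\frac N2\Big)>-1.
$$
Choose $T\le1$ so that $C_0\int_0^Tt^{N/2}\Phi(t)^q\,dt\le1$.
Then the second inequality in \eqref{eq:upper} holds as well, and (i) follows.

(ii) Take a solution in $\R^N\times(0,3\tau)$, where $0<\tau<\infty$, and let $z\in\R^N$.
By \eqref{eq:lower} there is $\gamma>0$, depending on $\tau$ but not on $z$, such that
\begin{align*}
\infty>U(t)\ge y_1(t)&:=\gamma\mu(B(z,\sqrt\tau))+\gamma\int_\tau^tV^p\,ds,\\
\infty>V(t)\ge y_2(t)&:=\gamma\nu(B(z,\sqrt\tau))+\gamma\int_\tau^tU^q\,ds
\end{align*}
for almost all $t\in(\tau,3\tau)$.
The functions $y_1$ and $y_2$ are nondecreasing and locally absolutely continuous on $[\tau,3\tau)$.
Their product $Y:=y_1y_2$ satisfies
$$
Y'\ge\gamma\big(y_1^{q+1}+y_2^{p+1}\big)\ge\gamma Y^\theta
\quad\mbox{a.e.},\qquad\mbox{where}\quad\frac1\theta:=\frac1{q+1}+\frac1{p+1}<1.
$$
Integrate the first inequality over $(\tau,2\tau)$, and $Y'\ge\gamma Y^\theta$ over $(2\tau,3\tau)$. This gives
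$$
\gamma\tau\big(y_1(\tau)^{q+1}+y_2(\tau)^{p+1}\big)\le Y(2\tau)\le[(\theta-1)\gamma\tau]^{-\frac{1}{\theta-1}}.
$$
Thus $\mu(B(z,\sqrt\tau))$ and $\nu(B(z,\sqrt\tau))$ are bounded uniformly in $z$.
Covering the unit ball by finitely many balls of radius $\sqrt\tau$, we obtain $\|\mu\|_\ul+\|\nu\|_\ul<\infty$.

Finally, take $z=0$ and insert $U(s)\ge cs^{-N/2}\mu(B_s)$ in the second line of \eqref{eq:lower}.
Then the integral defining $J(\mu)$ converges near $t=0$.
Since $\mu(B(0,1))<\infty$, we conclude that $J(\mu)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\underline{Cases (A), (B) and (C)}:
Assertion (i) is contained in Theorem~\ref{thm:ABC}, since $T_0=\infty$ in case~(A).

\medskip
\noindent
\underline{Cases (D) and (E)}:
Set $\delta:=N-(N+2)/q$, so that $\delta>0$ in case (D) and $\delta=0$ in case~(E). Define
$$
\tilde h(\rho):=\rho^{-\delta}\int_0^\rho\tau^{\delta-1}h(\tau)\,d\tau,\qquad 0<\rho\le1.
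$$
Then $\mu(B(0,\rho))=\omega\rho^\delta\tilde h(\rho)$, and the substitution $t=\rho^2$ gives
$$
J(\mu)=2\omega^q\int_0^1\tilde h(\rho)^q\,\frac{d\rho}{\rho}.
$$
Since $h$ is nondecreasing, $\tilde h(\rho)\ge ch(\rho/2)$ in both cases, and $\tilde h(\rho)\le h(\rho)/\delta$ in case (D).
As $h$ is bounded, it follows in both cases that \eqref{eq:h} is equivalent to $J(\mu)<\infty$
and implies $\int_0^1h(\rho)^q\rho^{-1}\,d\rho<\infty$.
Necessity is now a consequence of Theorem~\ref{thm:DEF}~(ii).

Conversely, assume \eqref{eq:h} and $\|\nu\|_\ul<\infty$.
Let $\Phi_0(t)$ be the right-hand side of \eqref{eq:split} with $f=\mu$ and $r=q$. It is finite for every $t\in(0,1)$.
By Fubini's theorem,
\begin{align*}
\int_0^1t^{\frac N2}\Phi_0(t)^q\,dt
&\le CJ(\mu)+C\int_0^1\!\!\int_{\R^N\setminus B_t}\mu^q\,dx\,dt\\
&=CJ(\mu)+C\int_{B(0,1)}|x|^2\mu^q\,dx
=CJ(\mu)+C\omega\int_0^1h(\rho)^q\,\frac{d\rho}{\rho}<\infty.
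\end{align*}
So Theorem~\ref{thm:DEF}~(i) applies, and assertion (ii) is proved.

\medskip
\noindent
\underline{Case (F)}:
Necessity again follows from Theorem~\ref{thm:DEF}~(ii).
If $\|\mu\|_\ul+\|\nu\|_\ul<\infty$, then by \eqref{eq:meas} the function $\Phi_0(t):=C\|\mu\|_\ul\,t^{-N/2}$
satisfies \eqref{eq:phi0}, because $N(q-1)/2<1$.
Theorem~\ref{thm:DEF}~(i) gives assertion (iii) and completes the proof.
\qed

\end{document}
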